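# Unbounded breaking of vibrational energy equipartition in a uniform anharmonic chain carrying a heat flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti *et al.* reported that a weak heat flux can make the lowest modes of a solid fluctuate as if they were hotter than any part of it, and described the excess with a fitted Gaussian distribution. The extended equipartition law developed since then gives each mode a weighted mean of the bath temperatures, and so excludes any such excess. We prove that the excess occurs, and has no upper bound, in a uniform Fermi–Pasta–Ulam–Tsingou chain with one clamped and one free end, coupled to two Langevin thermostats. The proof concerns low temperature, weak damping and a large number $N\equiv1 \pmod 3$ of particles. It gives the energy distribution of the low modes in closed form, with no fitted parameter. With the heater on a suitable bond at the middle of the chain, any fixed $\Delta T>0$ stores an energy $Nk_B\Delta T/3\pi$ in the fundamental mode. Reversing the flux cools that mode to $O(T/N)$. For either direction of the flux, the mean kinetic temperature of the chain exceeds that of the hotter thermostat by a factor that diverges with $N$. The cause is a correlation among three modes.

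PACS numbers: 05.40.-a, 05.70.Ln, 63.20.-e

---

At equilibrium, the mean energy of any classical normal mode measures the temperature. A heat flux removes this guarantee, and in fluids it is known to amplify long-wavelength fluctuations [1]. Conti *et al.* [2] found a similar amplification in a clamped aluminium rod and in simulations of a clamped–free anharmonic chain. A temperature difference of 4% raised the effective temperature of the lowest modes above the highest temperature in the rod. They postulated a Gaussian distribution that correlates a mode coordinate with a velocity. Their formula for the ratio $R$ of nonequilibrium to equilibrium energy is equivalent to
$$R(R-1)=a\,(\Delta T/T)^2, \tag{1}$$
with $a$ fitted.

Later theory has not reproduced this excess. For a harmonic chain with local reservoirs [3], and for linear elastic bodies with local dissipation [4–7], the temperature of a mode is the average of the local temperatures weighted by its dissipation. This *extended equipartition* describes heated cantilevers well [4,6,7], but it confines every mode between the coldest and the hottest bath. The role of nonlinearity was left open in [3].

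Heat-driven masers do escape these bounds [8,9], including devices made of three oscillators [10,11]. They rely on purpose-built resonances and on baths coupled to selected modes. In a uniform periodic chain the necessary three-wave resonances are absent [12], and they have been obtained by making the chain diatomic or inhomogeneous [13,14].

We show that a uniform chain with the boundary conditions of [2] already contains such resonances, and that two local thermostats suffice to drive them. The amplification mechanism is that of [8,10]. What is new, to our knowledge, is the proof that it operates in a homogeneous lattice, the explicit law that takes the place of (1), and the divergence of mode and local temperatures with the size. The work is entirely analytical.

## 1. Oscillator chain

We set $k_B=1$ and consider $N$ unit masses with Hamiltonian
$$H=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+V(r_i)\Big],\qquad V(r)=\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\beta r^4}{4},\qquad 0<\alpha^2<3\beta .$$
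Here $r_i=q_i-q_{i-1}$. The clamp is $q_0=p_0=0$, and particle $N$ is free.

A thermostat at temperature $T$ on bond $i$ applies the force $-\gamma(p_i-p_{i-1})+\sqrt{2\gamma T}\,\eta(t)$ to particle $i$ and the opposite force to particle $i-1$, where $\eta$ is a standard white noise. It represents internal friction with its thermal noise. We use two independent thermostats:

- one at $T_1$ on bond 1, which is an ordinary Langevin bath on the first particle;
- one at $T_2=T_1+\Delta T$ on bond $\ell$, which we call the heater.

We write $x=\Delta T/T_1>-1$. For $x=0$ the Gibbs distribution is stationary.

With $L=2N+1$, the normal modes are defined by
$$\varphi_k=\frac{(2k-1)\pi}{2L},\qquad \omega_k=2\sin\varphi_k,\qquad q_i=\frac{2}{\sqrt L}\sum_{k=1}^N Q_k\sin(2i\varphi_k),$$
so that
$$r_i=\frac{2}{\sqrt L}\sum_{k=1}^N\omega_kQ_k\cos\big((2i-1)\varphi_k\big). \tag{2}$$
As in [2], the effective temperature of a mode is $\omega_k^2\langle Q_k^2\rangle$. We study the ratio $R_k=\omega_k^2\langle Q_k^2\rangle/T_1$.

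The two thermostats couple to mode $k$ with weights $z_k=\cos^2\varphi_k$ and $w_k=\cos^2((2\ell-1)\varphi_k)$. They give it a damping rate and a weighted temperature, the latter in units of $T_1$:
$$\gamma_k=\frac{4\gamma}{L}\,\omega_k^2(z_k+w_k),\qquad \theta_k=1+\frac{x\,w_k}{z_k+w_k}. \tag{3}$$
Extended equipartition is the statement $R_k=\theta_k$.

We take low temperature and weak damping together:
$$T_1\to0,\qquad \gamma^2=\sigma\alpha^2NT_1,\qquad N,\ \ell,\ x \text{ and } \sigma>0 \text{ fixed}. \tag{4}$$
The parameter $\sigma$ compares damping with anharmonicity and is arbitrary. Stationary states exist for small $T_1$, and all moments of $(q,p)/\sqrt{T_1}$ stay bounded (Supplementary material). We call any limit point of the law of these variables a *limit state*.

All results below hold for every limit state, so uniqueness is not needed. By compactness, a strict inequality for $R_k$ that holds in every limit state also holds in every stationary state at sufficiently small $T_1>0$.

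## 2. Effective temperatures

From now on $N\to\infty$ through values $N\equiv1\pmod3$, after the limit (4). We fix a mode number $j$, put $n=2j-1$, and let $E$ be the energy of that mode in units of $T_1$. Then $\langle E\rangle=R_j$.

For real $y$ and $m>0$, define a probability density on $E\ge0$ and its mean by
$$P_{y,m}(E)\propto(m+E)^y e^{-E},\qquad \mathcal R(y,m)=1+y-m+m\,P_{y,m}(0). \tag{5}$$
The formula for the mean follows by integrating $[(m+E)P_{y,m}]'$. At $y=0$ the density is Boltzmann's. For $y>m$ it peaks at nonzero energy, like the photon distribution of a laser [15].

**Result 1 (heater inside the chain).** *Let $\ell$ be a multiple of 3 with $\ell/N\to\xi\in(0,1)$. Put $S=\sin n\pi\xi$, $C=\cos n\pi\xi$ and*
$$\lambda_j=\frac{3S}{\pi n\,(8+S^2)},\qquad m_j=(3-3C+2C^2)\Big[\frac{1}{2(8+S^2)}+\frac{27\pi^2n^2\sigma}{32}\Big]. \tag{6}$$
*Suppose $\lambda_j\neq0$. Let $x$, which may depend on $N$, stay in a compact subset of $(-1,\infty)$, and put $y_N=\lambda_jNx$.*

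*(a) If $y_N\to+\infty$, then $E/y_N\to1$ in mean square. In particular, the effective temperature is $\lambda_jN\Delta T\,(1+o(1))$.*

*(b) If $y_N\to y\in\mathbb R$, the law of $E$ tends to $P_{y,m_j}$, and $R_j\to\mathcal R(y,m_j)$.*

*(c) If $y_N\to-\infty$, then $R_j=O(1/|y_N|)$.*

For $\xi=1/2$ we have $\lambda_j=(-1)^{j-1}/(3\pi n)$. Any fixed $\Delta T>0$ therefore gives the fundamental mode the extensive energy $N\Delta T/3\pi$, whatever the values of $\alpha$, $\beta$ and $\sigma$. Equipartition is already broken by a finite amount when $\Delta T/T_1$ is of order $1/N$.

The excess persists when both thermostats are near the ends, as in the simulations of [2].

**Result 2 (heater near the free end).** *Let $\ell=N+1-d$, with $d\equiv2\pmod3$ and $x>-1$ fixed. Then the law of $E$ tends to $P_{y,m}$ and $R_j\to\mathcal R(y,m)$, where*
$$y=\frac{3(2d+5)}{16}\,x+\frac{9}{32}\,x^2,\qquad m=\frac12\Big(1+\frac{3x}{4}\Big)^2+\frac{27\pi^2n^2\sigma}{4}. \tag{7}$$

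Since $\mathcal R\ge1+y-m$, the effective temperature at any $x>0$ can be made arbitrarily large by increasing $d$. At fixed $d$ the effect fades as $j$ grows, because $m\to\infty$. The same trend was seen in [2].

A small $d$ is enough to leave the range of the bath temperatures. We have $\mathcal R(0,m)=1$. Integration by parts and the Cauchy–Schwarz inequality give
$$\partial_y\mathcal R(0,m)=\int_0^\infty\frac{E\,e^{-E}}{m+E}\,dE\ \ge\ \frac1{m+2}.$$
For $j=1$, $d=5$ and $\sigma\le0.004$, we have $m<13/16$ at $x=0$. The slope of the limiting $R_1$ at $x=0$ is then at least $45/[16(m+2)]>1$. Hence the fundamental mode is hotter than both thermostats for all small $\Delta T>0$, and colder than both for all small $\Delta T<0$.

Local temperatures also escape the bounds set by the thermostats.

**Result 3 (kinetic temperatures).** *Place the heater as in Result 1 and fix any $x\ne0$, with $x>-1$. Then*
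$$\frac{\langle p_N^2\rangle}{\max(T_1,T_2)}\to\infty,\qquad \frac{N^{-1}\sum_i\langle p_i^2\rangle}{\max(T_1,T_2)}\to\infty .$$

Thus no bound on the kinetic temperature in terms of the bath temperatures can hold uniformly in the length and the damping.

## 3. Theoretical model

**Resonant triads.** Let $\varepsilon=\sqrt{T_1}$. Measure $q$ and $p$ in units of $\varepsilon$, and put $a_k=(\omega_kQ_k+iP_k)/\sqrt{2\omega_k}$ with $P_k=\dot Q_k$. The Supplementary material proves three facts.

1. Every limit state is invariant under the harmonic flow. Hence $\langle Q_kP_l\rangle=0$ for all $k,l$, and $\langle P_kP_l\rangle=R_k\delta_{kl}$.

2. Every limit state is stationary for an averaged generator. This consists of the resonant part of the cubic Hamiltonian and of an independent thermostat for each mode, with rate $\gamma_k/\varepsilon$ and temperature $\theta_k$.

3. When 3 divides $L$, the angles $\varphi_\pm=\pi/3\pm\varphi_j$ belong to two modes, which we label $\pm$. They satisfy $\omega_+=\omega_-+\omega_j$ exactly. For large $N$, the only resonant term containing any of these three modes is
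$$g\,(a_ja_-\bar a_++\text{c.c.}),\qquad g^2=\frac{2\alpha^2\omega_j\omega_-\omega_+}{L^3}\cot^2 3\varphi_j. \tag{8}$$

If 3 does not divide $L$, there is no three-wave resonance, and fact 2 gives extended equipartition exactly.

Put $\delta=\omega_j\simeq n\pi/2N$ and $b=\sqrt\delta\,a_j$, so that $E=|b|^2$. After division by $4\gamma/(\varepsilon L)$, the generator of the triad is
$$\mathcal L=\mathcal L_0+\delta\mathcal L_1+\delta^2\mathcal L_2 .$$
The three parts generate the following motions, with $b$ frozen in the first and $a_\pm$ frozen in the other two:
$$\mathcal L_0:\quad \begin{cases}da_-=(-iG\bar b\,a_+-\tfrac12\Gamma_-a_-)\,dt+\sqrt{\Gamma_-\nu_-}\,dB_-,\\ da_+=(-iGb\,a_--\tfrac12\Gamma_+a_+)\,dt+\sqrt{\Gamma_+\nu_+}\,dB_+,\end{cases}$$
$$\mathcal L_1:\quad \dot b=-iG\bar a_-a_+,\qquad\qquad \mathcal L_2:\quad db=-\tfrac12\kappa b\,dt+\sqrt{\kappa\theta_j}\,dB .$$
The complex Brownian motions are independent, with $\langle|dB|^2\rangle=dt$. By (3), (4) and (8),
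$$\Gamma_\pm=\omega_\pm^2(z_\pm+w_\pm),\qquad \nu_\pm=\frac{\theta_\pm}{\omega_\pm},\qquad \kappa=z_j+w_j,$$
$$G^2=\frac{\omega_-\omega_+\cot^23\varphi_j}{8\sigma NL}\to\frac1{3\pi^2n^2\sigma}.$$
Since $\omega_\pm\to\sqrt3$, $z_\pm\to1/4$ and $z_j\to1$, these parameters and $\theta_j$ stay in a compact subset of $(0,\infty)$. Below, $K$ denotes constants independent of $N$.

**An exact stationary identity.** We use a perturbed test function [16]. Define
$$I_\pm=|a_\pm|^2,\qquad I=I_++I_-,\qquad Y=2G\,\mathrm{Im}(\bar b\,\bar a_-a_+),\qquad Z=\frac{I_+}{\Gamma_+}-\frac{I_-}{\Gamma_-},$$
$$\Gamma=\frac{\Gamma_+\Gamma_-}{\Gamma_++\Gamma_-},\qquad s=\frac{\Gamma_+\Gamma_-}{4G^2},\qquad D=\frac{\Gamma(\nu_+-\nu_-)}{\delta}.$$
The Hamiltonian terms conserve $I$, so $\mathcal LI^k\le K_k-I^k/K_k$. All moments of $I$ are therefore bounded uniformly in $N$.

Direct differentiation gives
$$\mathcal L_0I_\pm=\mp Y-\Gamma_\pm(I_\pm-\nu_\pm),\qquad \mathcal L_0Y=2G^2E(I_+-I_-)-\tfrac12(\Gamma_++\Gamma_-)Y,$$
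$$\mathcal L_1E=Y,\qquad \mathcal L_1Y=2G^2I_-I_+,\qquad \mathcal L_2f(E)=\kappa\,[\theta_j(Ef')'-Ef'] .$$
In the combination $U=\Gamma\,(Y/2G^2+EZ)$ the terms in $I_+-I_-$ cancel:
$$\mathcal L_0U=-(s+E)Y+\delta DE,\qquad \mathcal L_1U=\Gamma(I_-I_++YZ).$$

Let $u(E)$ be smooth with polynomially bounded derivatives, and let $f'=(s+E)u$. In $\mathcal L(f+\delta uU)$ the terms $\pm\delta f'Y$ cancel. Taking the stationary average and dividing by $\delta^2$, we obtain
$$\Big\langle DEu+\Gamma u\,(I_-I_++YZ)+u'YU+\kappa\,[\theta_j(Ef')'-Ef']+\delta\mathcal L_2(uU)\Big\rangle=0. \tag{9}$$

We shall use the bounds $|Y|\le K\sqrt E\,I$, $|Z|\le KI$ and $|U|\le K(\sqrt E+E)I$. First take $u=1/(s+E)$. The second, third and last terms of (9) are then bounded by $K(1+I^2)$, so
$$\kappa\langle E\rangle=D\Big\langle\frac{E}{s+E}\Big\rangle+O(1). \tag{10}$$
Next take $u=1$, for which $|\mathcal L_2U|\le K(1+E)I$. The Cauchy–Schwarz inequality gives
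$$\kappa\langle E^2\rangle-D\langle E\rangle\le K\big(1+\langle E^2\rangle^{1/2}\big). \tag{11}$$

**Cooling: $D\to-\infty$.** Whenever $D$ is bounded above, (11) shows that $\langle E^2\rangle\le K$. Inserting this back into (11) gives, for negative $D$,
$$\langle E\rangle\le K/|D|. \tag{12}$$

**Amplification: $D\to+\infty$.** We first show that $E\to\infty$ in probability. Let $u\ge0$ be smooth and vanish for large $E$. Let $0\le\chi\le1$ be another such function, equal to 1 on the support of $u$.

Apply (9) to $\chi$. Every term but the first is bounded, so $\langle E\chi\rangle\le K/D$.

Now apply (9) to $u$. The terms $DEu$ and $\Gamma uI_-I_+$ are nonnegative, and $(Ef')'=su+O(E\chi)$. The last term has average $O(\delta)$. All remaining terms are bounded by $K\sqrt E\,\chi\,(1+I^2)$. Hence
$$\kappa\theta_js\,\langle u\rangle\le K\langle E\chi\rangle^{1/2}+K\delta\to0 .$$

As $u$ is arbitrary, $E\to\infty$ in probability. Equation (10) then gives $\kappa\langle E\rangle/D\to1$, while (11) gives $\langle E^2\rangle^{1/2}\le D/\kappa+K$. Together they imply
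$$\big\langle(\kappa E/D-1)^2\big\rangle\to0. \tag{13}$$

**Crossover: $D$ has a finite limit.** Suppose that all the parameters converge, with $\theta_j\to1$. Then $\nu_+$ and $\nu_-$ have a common limit $\nu$. Since $\langle E^2\rangle\le K$, the laws of $(b,a_-,a_+)$ are tight and $E$ is uniformly integrable. Consider any subsequential limit.

Test stationarity on a compactly supported smooth function of $b$ times a polynomial $\Pi$ in $a_\pm,\bar a_\pm$. In the limit this gives $\langle\mathcal L_0\Pi\,|\,b\rangle=0$ for almost every $b$.

These equations determine all conditional moments, by induction on the degree. Indeed, the diffusion part of $\mathcal L_0$ lowers the degree. Its drift part is invertible on homogeneous polynomials of positive degree, because the drift matrix has eigenvalues with negative real part.

The Gaussian density proportional to $e^{-I/\nu}$ solves the equations, since the coupling conserves $I$. Therefore
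$$\langle I_-I_+|b\rangle=\nu^2,\qquad\langle YZ|b\rangle=0,\qquad\langle YU|b\rangle=\Gamma\nu^2E .$$
For compactly supported $u$, and with $v=Eu$, equation (9) becomes
$$\Big\langle[D-\kappa(s+E)]\,v+\big([\Gamma\nu^2+\kappa(s+E)]\,v\big)'\Big\rangle=0 .$$

Put
$$m=s+\frac{\Gamma\nu^2}{\kappa},\qquad y=\frac{D+\Gamma\nu^2}{\kappa}, \tag{14}$$
and $\zeta=(m+E)v$. Then
$$\Big\langle\zeta'+\Big(\frac{y}{m+E}-1\Big)\zeta\Big\rangle=0$$
for every smooth compactly supported $\zeta$ on $[0,\infty)$ with $\zeta(0)=0$.

On $(0,\infty)$ this is a first-order linear equation for the law of $E$, whose solutions are the multiples of $P_{y,m}$. A test function with $\zeta'(0)\neq0$ excludes an atom at zero. The limit law is thus $P_{y,m}$ for every subsequence, and the means converge.

**Values of the parameters.** Since $\omega_+-\omega_-=\delta$,
$$D=\frac{\Gamma(\theta_+-\theta_-)}{\delta\,\omega_+}-\frac{\Gamma\theta_-}{\omega_+\omega_-}. \tag{15}$$

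*Result 1.* Because 3 divides $\ell$, we have $w_\pm\to\cos^2(\pi/3\mp n\pi\xi/2)$. Hence
$$z_\pm+w_\pm\to X_\pm=\frac{3-C\pm\sqrt3\,S}{4},\qquad X_+X_-=\frac{3-3C+2C^2}{8},\qquad \kappa\to\frac{3+C}2 .$$
It follows that $\Gamma\to6X_+X_-/(3-C)$ and
$$\theta_+-\theta_-=x\Big[\frac{\sqrt3\,S}{8X_+X_-}+o(1)\Big].$$
Using $9-C^2=8+S^2$, equation (15) gives
$$\frac D\kappa=(\lambda_j+o(1))\,Nx-\frac{\Gamma\theta_-}{\kappa\,\omega_+\omega_-}.$$
The last term is bounded, so parts (a) and (c) follow from (13) and (12).

In part (b), $x\to0$ and $\nu^2=1/3$. The last term then tends to $-\Gamma\nu^2/\kappa$, so the $y$ of (14) equals $\lim y_N$. Moreover
$$\frac{\Gamma\nu^2}\kappa=\frac{4X_+X_-}{8+S^2},\qquad s=\frac{27\pi^2n^2\sigma}{4}X_+X_-,$$
and their sum is $m_j$.

*Result 2.* Here $w_k=\sin^2(2d\varphi_k)$, so $\kappa\to1$ and $\theta_j\to1$. Because $d\equiv2\pmod 3$,
$$w_\pm=\tfrac34\pm\sqrt3\,d\,\varphi_j+O(\varphi_j^2),\qquad z_\pm=\tfrac14\mp\tfrac{\sqrt3}2\varphi_j+O(\varphi_j^2).$$
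Thus $\Gamma_\pm\to3$, $\Gamma\to3/2$ and $\theta_\pm\to\bar\theta=1+3x/4$. Also
$$\theta_+-\theta_-=\tfrac{\sqrt3}4(2d+3)\,x\,\varphi_j+O(\varphi_j^2).$$
Therefore
$$D\to\frac{3(2d+3)x}{16}-\frac{\bar\theta}2,\qquad \Gamma\nu^2=\frac{\bar\theta^2}2,\qquad s=\frac{27\pi^2n^2\sigma}4,$$
and (14) gives (7).

*Result 3.* By fact 1, in units of $T_1$,
$$\sum_i\langle p_i^2\rangle=\sum_kR_k,\qquad \langle p_N^2\rangle=\frac4L\sum_kR_k\cos^2\varphi_k .$$
Keep only the first $J$ modes and apply Result 1(a) to those with $\lambda_jx>0$. The lower limits of $N^{-1}\sum_i\langle p_i^2\rangle$ and of $\langle p_N^2\rangle/2$ are both at least $\sum_{j\le J}\max(\lambda_jx,0)$.

By (6),
$$\max(\lambda_jx,0)\ge\frac{x\sin n\pi\xi+|x|\sin^2n\pi\xi}{6\pi n}.$$
Over odd $n$, the series $\sum n^{-1}\sin n\pi\xi$ converges by Dirichlet's test, while $\sum n^{-1}\sin^2n\pi\xi$ diverges. Letting $J\to\infty$ completes the proof.

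**Origin of the excess.** Stationarity of $E$ gives the exact relation
$$R_j-\theta_j=\frac{\langle Y\rangle}{\kappa\delta}.$$
The whole departure from extended equipartition is thus carried by a three-mode correlation. The two high modes have nearly equal frequencies but different couplings to the heater. Each quantum that passes from the upper to the lower one leaves a quantum in mode $j$, whose own damping is smaller than theirs by a factor of order $N^2$.

The Gaussian ansatz of [2] instead implies $R=1/(1-\rho^2)$, where $\rho$ is the correlation coefficient between the mode coordinate and a velocity. In our limit states every such coefficient vanishes, although $R$ is arbitrarily large. That ansatz therefore cannot describe this chain.

## 4. Conclusions

A heat flux between two ordinary thermostats can drive the low modes of a uniform anharmonic chain arbitrarily far outside the range of the bath temperatures. This derives from the equations of motion an excess of the kind reported in [2]. It also shows that extended equipartition can fail by a factor of order $N$ in a weakly anharmonic solid. The fitted law (1) is replaced, for this chain, by the full distribution (5), with parameters given by (6) or (7).

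The scope of the proof is limited. The limit (4) is taken before $N\to\infty$, and we give no rate for it. The effect depends on the residues of $N$ and $\ell$ modulo 3. The potential and the thermostats differ from those simulated in [2], and we do not claim that the same triads operate in the aluminium rod.

The results do suggest a test. Equation (1) is even in $\Delta T$, whereas here reversing the flux turns heating into cooling. For $m\to\infty$ at fixed $y/m<1$, equation (5) reduces to $R=1/(1-y/m)$. A curve of this form, $R=1/(1-\Delta T/18\,\mathrm K)$, passes through all six statistical error bars for the transverse mode in Table S2 of [2]. Those data were taken with one direction of the flux and do not single out an even law. A measurement with the flux reversed would distinguish the two.

## Supplementary material

### Moment bounds

Here $N$ is fixed, and constants may depend on it but not on $\varepsilon$. In the scaled variables the potential is $V_\varepsilon(r)=\varepsilon^{-2}V(\varepsilon r)$. The generator is $\mathcal A+\varepsilon\mathcal B$, where $\mathcal A$ is the Liouville operator and
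$$\mathcal B=|\alpha|\sqrt{\sigma N}\sum_{i\in\{1,\ell\}}\big[\tau_i(\mathbf e_i\cdot\nabla_p)^2-(\mathbf e_i\cdot p)(\mathbf e_i\cdot\nabla_p)\big].$$
Here $\mathbf e_i\cdot p=p_i-p_{i-1}$, $\tau_1=1$ and $\tau_\ell=1+x$. We build a Lyapunov function from cross terms, in the manner of [17].

Let $h(r)=r^2+\varepsilon^2r^4$. The condition $\alpha^2<3\beta$ gives $V_\varepsilon''\ge c(1+\varepsilon^2r^2)$. Hence $V_\varepsilon$ is comparable to $h$, and
$$(r-r')\,[V_\varepsilon'(r)-V_\varepsilon'(r')]\ge c\,h(r-r').$$
For every $\eta>0$, Young's inequality gives $|r'V_\varepsilon'(r)|\le\eta h(r)+K_\eta h(r')$.

Put $r_{N+1}=0$ and $d_i=r_{i+1}-r_i$. Then $H$ is comparable to $\sum_i[p_i^2+h(d_i)]$. We have $\mathcal Ap_i=V_\varepsilon'(r_{i+1})-V_\varepsilon'(r_i)$. Also $\mathcal Ad_i$ is linear in $p$, and equals $p_{i+1}-2p_i+p_{i-1}$ for $i<N$. Therefore, for every $\eta>0$,
$$h(d_i)\le K\mathcal A(p_id_i)+\eta H+K_\eta p_i^2,$$
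$$p_{i+1}^2\le\mathcal A(d_ip_{i+1})+\eta H+K_\eta\,[p_{i-1}^2+p_i^2+h(d_i)]\qquad(i<N).$$

Call a quantity *controlled* if, for every $\eta>0$, it is at most $\mathcal A\Psi+\eta H+Kp_1^2$ for some constant $K$ and quadratic form $\Psi$, both independent of $\varepsilon$. The two inequalities show in turn that $p_1^2,h(d_1),p_2^2,\dots,h(d_N)$ are controlled. Summing and choosing $\eta$ small gives
$$H\le\mathcal A\Psi+Kp_1^2$$
for a suitable $\Psi$.

Let $W=H-\varepsilon c_0\Psi$. We have $\mathcal BH\le K-cp_1^2$ and $|\Psi|+|\mathcal B\Psi|\le K(1+H)$. Choose $c_0$ small enough to absorb the term in $p_1^2$. For small $\varepsilon$, the function $W$ is comparable to $H$, and
$$(\mathcal A+\varepsilon\mathcal B)W\le\varepsilon(K-cW).$$
Since $|\nabla_pW|^2\le KW$, it follows for every integer $k\ge1$ that
$$(\mathcal A+\varepsilon\mathcal B)W^k\le\varepsilon(K_k-c_kW^k).$$
By the standard drift criterion [18], the process does not explode, stationary states exist, and each of them satisfies $\langle W^k\rangle\le K_k/c_k$.

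### Averaging

The following is a stationary form of resonant averaging [19,20]. Let $\mathcal S$ be the class of smooth functions whose derivatives of all orders are polynomially bounded. Write the generator as
$$\mathcal A_2+\varepsilon\mathcal M+\varepsilon^2\mathcal A_4,\qquad \mathcal M=\mathcal A_3+\mathcal B,$$
where $\mathcal A_k$ comes from the part of $H$ of degree $k$. By the moment bounds, the generator applied to any $F\in\mathcal S$ has zero stationary mean, and such means pass to the limit $\varepsilon\to0$.

In a limit state we first obtain $\langle\mathcal A_2F\rangle=0$. The state is thus invariant under the harmonic flow, and under the compact torus that is its closure. The frequencies are positive and distinct, so fact 1 follows.

Denote the torus average by an overbar. Since $\mathcal A_2\bar F=0$, dividing the stationarity relation for $\bar F$ by $\varepsilon$ gives $\langle\mathcal M\bar F\rangle=0$ in the limit. Let $\overline{\mathcal M}$ be the average of the conjugates of $\mathcal M$ under the torus. Both $\overline{\mathcal M}F$ and $\mathcal M\bar F$ have torus average $\overline{\mathcal M}\bar F$. Hence
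$$\langle\overline{\mathcal M}F\rangle=0\qquad\text{for all }F\in\mathcal S .$$

The operator $\overline{\mathcal M}$ keeps exactly the monomials of zero total frequency. From $\mathcal A_3$ it keeps the flow of the resonant cubic terms. In $\mathcal B$, all terms coupling different modes drop out, and (2) leaves
$$\sum_k\frac{\gamma_k}{\varepsilon}\Big[\frac{\theta_k}{\omega_k}\partial_{a_k}\partial_{\bar a_k}-\frac12\big(a_k\partial_{a_k}+\bar a_k\partial_{\bar a_k}\big)\Big].$$
This proves fact 2.

### Selection of the resonances

Each $\omega_k/2$ is the cosine of $(N+1-k)\pi/L$, an angle in $(0,\pi/2)$. Theorem 7 of Conway and Jones [21] lists all minimal ways in which a rational combination of cosines of distinct rational multiples of $\pi$ in this interval can be rational, for up to four terms. Up to a factor, those with at most three terms are
$$\cos\frac\pi3=\frac12,\qquad\cos\frac\pi5-\cos\frac{2\pi}5=\frac12,$$
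$$\cos\Big(\frac\pi3-\psi\Big)+\cos\Big(\frac\pi3+\psi\Big)-\cos\psi=0\qquad\Big(0<\psi<\frac\pi6\Big),$$
and three further three-term relations with nonzero right-hand side.

It follows that $2\omega_k=\omega_l$ never holds. A resonance $\omega_k+\omega_{k'}=\omega_l$ is of one of two kinds:

- its mode angles are $(\varphi,\ \pi/3-\varphi,\ \pi/3+\varphi)$ with $0<\varphi<\pi/6$;
- its frequencies are $(2\cos\frac{2\pi}5,\ 1,\ 2\cos\frac\pi5)$.

Both kinds require that 3 divide $L$. In that case $\pi/3\pm\varphi_j$ are the angles of the modes $L/3+j$ and $L/3+1-j$.

Triads of the first kind are mutually disjoint, because their three angles lie in disjoint intervals and each determines the others. For fixed $j$, the frequencies of our triad tend to $0$, $\sqrt3$ and $\sqrt3$. For large $N$ it therefore shares no mode with the exceptional triad either.

### Coupling constant

Write $\varphi=\varphi_j$. By (2), the coefficient of $Q_jQ_-Q_+$ in $\frac\alpha3\sum_ir_i^3$ is $16\alpha L^{-3/2}\omega_j\omega_-\omega_+\Sigma$, where
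$$\Sigma=\sum_{i=1}^N\cos\big((2i-1)\varphi\big)\cos\big((2i-1)\varphi_-\big)\cos\big((2i-1)\varphi_+\big).$$
The summand is one quarter of the sum of $\cos((2i-1)\psi)$ over $\psi=\varphi,\ 3\varphi,\ 2\pi/3\pm\varphi$. Each of these angles has $\cos L\psi=0$, so
$$\sum_{i=1}^N\cos\big((2i-1)\psi\big)=\tfrac12\sin(L\psi)\cot\psi .$$
Using $\cot\varphi+\cot(\varphi+\frac\pi3)+\cot(\varphi+\frac{2\pi}3)=3\cot3\varphi$, we find
$$\Sigma=\frac{(-1)^{j-1}}8\Big[\cot\varphi-\cot3\varphi+\cot\Big(\frac{2\pi}3+\varphi\Big)-\cot\Big(\frac{2\pi}3-\varphi\Big)\Big]=\frac{(-1)^{j-1}}4\cot3\varphi .$$
Substituting $Q_k=(a_k+\bar a_k)/\sqrt{2\omega_k}$ and keeping the resonant monomials gives (8). This proves fact 3.
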